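\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{qstn}[thm]{Question}
\newtheorem{stng}[thm]{Setting}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
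\newcommand{\sM}{\mathcal{M}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sV}{\mathcal{V}}

\begin{document}

\title[Irreducibility and generic smoothness of moduli]
{The optimal bounds for irreducibility and generic smoothness
of moduli of rank-two sheaves on surfaces in $\PP^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subset\PP^3$ be a very general complex surface of degree $d\geq 24$,
and let $M(c)$ be the moduli scheme of semistable rank-two sheaves on $X$ with
$(c_1,c_2)=(0,c)$. O'Grady gave explicit bounds on $c$ beyond which $M(c)$ is
generically smooth and irreducible, and asked for sharp bounds.
For $c\geq d$ we prove the following. \par
(A) $M(c)$ is generically smooth of the expected dimension if and only if
$c\geq 3p_g(X)$.\par
(B) $M(c)$ is irreducible if and only if $c>3p_g(X)$, and then it is normal.\par
(C) The obstructed sheaves form a locus of dimension at most
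$\max(2c+3p_g(X)-4,\ 3c-5)$ in the moduli stack.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a polarized smooth complex projective surface. We write $M(c)$ for
the Gieseker--Maruyama moduli scheme of semistable rank-two sheaves on $X$ with
trivial determinant and $c_2=c$. Its expected dimension is
\[ D(c)=4c-3\chi(\sO_X). \]
A sheaf $E$ is {\it obstructed} if the traceless part $\Ext^2(E,E)^{\circ}$ is
not zero. The scheme $M(c)$ is {\it good} if the general point of each of its
components is stable and unobstructed; it is then generically smooth of
dimension $D(c)$. By theorems of Donaldson \cite{Do}, Gieseker--Li \cite{GL} and
O'Grady \cite{OG1}, $M(c)$ is good and irreducible for $c\gg 0$. On surfaces of
general type both properties can fail for smaller $c$, which raises the problem
of sharp bounds (\cite{OG1}, \cite{OG2}).

\begin{qstn}\label{qstn}
(1) From which value of $c$ on is $M(c)$ good?\\
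(2) From which value of $c$ on is $M(c)$ irreducible?
\end{qstn}

We answer both questions for the following surfaces.

\begin{stng}\label{stng}
$X\subset\PP^3$ is a smooth surface of degree $d\geq 24$ with
$\Pic(X)=\mathbb{Z}\cdot\sO(1)$. By the Noether--Lefschetz theorem, a very
general surface of degree $d$ has this property. We put
$p=p_g(X)=\binom{d-1}{3}$.
\end{stng}

\begin{thm}[Section \ref{sctn:main}]\label{thm:main}
In Setting \ref{stng} the following holds.\\
(1) If $c>3p$, then $M(c)$ is good, irreducible and normal. Its general point is
a $\mu$-stable vector bundle, and its stable locus is a local complete
intersection which is smooth in codimension two.\\
(2) If $c=3p$, then $M(c)$ is good and reducible.\\
(3) If $d\leq c<3p$, then $M(c)$ is reducible and has a component of dimension
greater than $D(c)$.
\end{thm}

The number $3p$ is about $d^3/2$. For comparison, O'Grady proved for $d>104$
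that $M(c)$ is good if $c\geq 17K_X^2+10\chi(\sO_X)$ and irreducible if
$c>95K_X^2+11\chi(\sO_X)+1$ (\cite[Cor.~C$''$, Thm.~E]{OG1}). These bounds are
about $19d^3$ and $97d^3$.

It is easy to see that $3p$ cannot be lowered: the subsheaves of colength $c$ in
$\sO_X^{\oplus 2}$ depend on $3c-3$ parameters, and $3c-3\geq D(c)$ exactly when
$c\leq 3p$. The content of the theorem is that no other superfluous component
survives longer than this one. We deduce it from two results on the stack
$\sM(c)$ of $\mu$-semistable sheaves.

\begin{thm}[Section \ref{sctn:obstructed}]\label{thm:obstructed}
For every $c$, the locus of obstructed sheaves in $\sM(c)$ has dimension at most
$\max(2c+3p-4,\ 3c-5)$.
\end{thm}

\begin{thm}[Section \ref{sctn:connected}]\label{thm:connected}
If $c\geq 5p/2$, then $\sM(c)$ is connected.
\end{thm}

We do not treat odd determinant, higher rank, or $d<24$. Also, the open
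subscheme of vector bundles may become good or irreducible earlier than $M(c)$
does; for it, Theorem \ref{thm:main} gives only a sufficient condition.

\subsection{Contents of this paper}
By Serre duality, $E$ is obstructed if and only if it has a nonzero traceless map
$\varphi:E\to E(K_X)$. We bound the dimension of a family of pairs $(E,\varphi)$
by induction on $c$. If the family degenerates to sheaves which are not locally
free, we pass to their double duals. The singular points of the limit must lie
on $\{\det\varphi=0\}$, and so, roughly speaking, only two parameters are lost
for each unit of $c$. If there is no such degeneration, we have a complete
family of vector bundles, and we need a precise bound on its dimension.

Section \ref{sctn:background} collects known facts. Section
\ref{sctn:restriction} estimates how much the restriction of a bundle to a plane
section can vary, and Section \ref{sctn:complete} uses this to bound complete
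families. The induction is carried out in Section \ref{sctn:obstructed}.
Section \ref{sctn:connected} proves connectedness, and Section \ref{sctn:main}
proves Theorem \ref{thm:main}.

\subsection{Background and earlier work}
The study of obstructed bundles through $\varphi$, separating the cases
$\det\varphi=0$ and $\det\varphi\neq0$, is due to Donaldson \cite{Do} and was
developed by Friedman \cite{Fr} and Zuo \cite{Zu}. It bounds the obstructed
locus by $3c$ up to terms of lower order in $c$. In the range of Question
\ref{qstn} those terms are as large as $c$ itself. The strategy of bounding
complete families and then descending through the boundary is O'Grady's
\cite{OG1}, and so are the families of elementary modifications used in Section
\ref{sctn:connected}. Langer \cite{La} obtained further effective bounds, in
every rank and characteristic.

The closest result to ours concerns odd determinant on a very general quintic.
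Building on Nijsse \cite{Ni}, Mestrano and Simpson \cite{MS} showed that the
moduli scheme of sheaves is good for $c_2\geq 10$ and irreducible for
$c_2\geq 11$, and that these bounds are sharp. There too the last superfluous
component is the deepest boundary stratum. Their proof rests on a classification
of bundles with $c_2\leq 9$. No such classification is available in high degree,
where Mestrano \cite{Me} found reducible moduli spaces of bundles and Coskun and
Huizenga \cite{CH} found arbitrarily many components.

\begin{notation}
We always work in Setting \ref{stng}. Put $k=d-4$, so that $K_X=\sO(k)$, and
$\chi=\chi(\sO_X)=p+1$. Put $P(j)=\binom{j+2}{2}$, and let $g$ be the genus of a
smooth plane section. Then
\[ p=\textstyle\sum_{j=0}^kP(j)\geq d^3/8,\qquad g=P(k+1)=3p/(d-3)\leq p/7. \]
A {\it bundle} on $X$ is a locally free sheaf of rank two with trivial
determinant, and $\ad E$ is its sheaf of traceless endomorphisms. For a nonzero
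section $s$, $[s]$ is its class up to scalars.
\end{notation}

\section{Background materials}\label{sctn:background}

\subsection{Moduli stacks}
Let $\sM(c)$ be the stack of $\mu$-semistable torsion-free sheaves of rank two
with $c_2=c$ and a trivialization of the determinant. It is of finite type, and
dimensions are taken in the sense of stacks. The Gieseker semistable sheaves
form an open substack $\sM^G(c)$, whose good moduli space is $M(c)$. Let
$N(c)\subset M(c)$ be the open subscheme of $\mu$-stable bundles.

\begin{fact}[{\cite[Sect.~2.A, 4.5]{HL}}]\label{fact:def}
The versal deformation space of $E\in\sM(c)$ is cut out in $\Ext^1(E,E)$ by
$\dim\Ext^2(E,E)^{\circ}$ equations. Every component of $\sM(c)$ has dimension
at least $D(c)$. The stack is a local complete intersection where its dimension
is $D(c)$, and is smooth of dimension $D(c)$ at unobstructed sheaves.
\end{fact}

\begin{fact}[{\cite{EL}, \cite{Ia}}]\label{fact:quot}
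Let $F$ be a bundle and $m\geq1$. The scheme of quotients of $F$ of length $m$
is irreducible of dimension $3m$. The quotients supported at a given point form
an irreducible set of dimension $2m-1$. The subschemes of $X$ of length $m$
supported at a given point form a set of dimension $m-1$.
\end{fact}

\begin{fact}[{\cite[Sect.~9.2, 9.6]{HL}}]\label{fact:boundary}
Consider a flat family of torsion-free rank-two sheaves on $X$ over a variety
$S$. If its general member is locally free, then the locus of members which are
not locally free is empty or of pure codimension one. In any case $S$ has a
finite stratification such that the double duals form a flat family on each
stratum.
\end{fact}

\subsection{Complete families}
A {\it complete family} is an irreducible subvariety of $N(c)$ which is closed
in $M(c)$.

\begin{rem}\label{rem:complete}
A $\mu$-semistable bundle which is not $\mu$-stable has a section, so it is not
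Gieseker semistable if $c>0$. Hence, for $c>0$, an irreducible closed substack
of $\sM^G(c)$ consisting of bundles maps onto a complete family.
\end{rem}

\begin{fact}[{\cite[Sect.~1]{OG1}, \cite[Sect.~7.3, 8.2]{HL}}]\label{fact:ample}
Let $\sE$ be a family of $\mu$-stable bundles over a projective variety $S$ such
that $S\to N(c)$ is finite, and let $C$ be a smooth plane section. Let $\mu$ be
the numerical divisor class on $S$ obtained by pushing forward
$c_2(\sE)-c_1(\sE)^2/4$ from $C\times S$. Then $\mu$ is ample. If all
restrictions to $C$ are isomorphic to one semistable bundle, then $\mu\equiv0$,
and so $S$ is a point.
\end{fact}

Indeed, restriction to a smooth curve of large degree is injective on $N(c)$ and
preserves stability, and $\mu$ is a positive multiple of the pull-back of the
theta class from any smooth curve on which all members are semistable.

\subsection{Vector bundles on plane curves}

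\begin{fact}\label{fact:plane}
Let $C$ be a smooth plane curve of degree $d\geq5$, and let $0\leq j\leq d-3$.\\
(1) (Max Noether, \cite[Thm.~2.1]{Ha}) A line bundle of degree $jd-b$, where
$0\leq b<d$, has at most $P(j)-\min(b,j+1)$ independent sections.\\
(2) (Feyzbakhsh--Li, \cite[Thm.~5.5]{FL}) If $V$ is semistable of rank $r$ and
degree zero, then $h^0(V(j))\leq rP(j)$.
\end{fact}

The theorem in \cite{FL} bounds $h^0$ of a semistable bundle of rank $r$ and
degree $n$, with $rd\leq n\leq rd(d-3)/2$, by $r+3n/(2d)+n^2/(2rd^2)$. This is
(2) for $1\leq j\leq (d-3)/2$. The case $j=0$ is clear, and the other cases
follow by Serre duality.

\section{Restriction of stable bundles to plane sections}\label{sctn:restriction}

In this section $E\in N(c)$. If the restriction of $E$ to a smooth plane section
$C$ is unstable, we write its Harder--Narasimhan filtration as
\begin{equation}\label{eq:HN}
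0\longrightarrow A\longrightarrow E|_C\longrightarrow A^{-1}\longrightarrow0,
\qquad a=\deg A>0.
\end{equation}

\begin{lem}\label{lem:instability}
(1) We have $h^0(\ad E|_C)\leq3$ if $E|_C$ is semistable, and
$h^0(\ad E|_C)\leq 2a$ otherwise.\\
(2) If $E|_C$ is unstable, then $a\leq c-d/4$. If $E$ is also unstable on
another smooth plane section $C'$, with invariant $a'$, then $a+a'\leq c$.
\end{lem}
\begin{proof}
(1) The semistable case is clear. Otherwise $\ad E|_C$ has a filtration with
quotients $A^2$, $\sO_C$, $A^{-2}$, and $h^0(A^2)\leq 2a-1$ because $C$ has no
pencil of degree two.

(2) The kernel of $E\to A^{-1}$ has determinant $\sO(-1)$ and
$c_2-c_1^2/4=c-a-d/4$. The kernel of $E\to A^{-1}\oplus A'^{-1}$ has determinant
$\sO(-2)$ and $c_2-c_1^2/4\leq c-a-a'$. Every rank-one subsheaf of $E$ has
degree at most $-d$, so both kernels are $\mu$-semistable. Now apply Bogomolov's
inequality.
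\end{proof}

\begin{lem}\label{lem:noether}
For a general plane section $C$ and $0\leq j\leq k$, we have
$h^0(\ad E(j)|_C)\leq 3P(j)$.
\end{lem}
\begin{proof}
If $E|_C$ is semistable, so is $\ad E|_C$, and Fact \ref{fact:plane}(2) applies.
Suppose that it is unstable. The proof of the Grauert--M\"ulich theorem
\cite[Thm.~3.1.2]{HL} gives a nonzero map $\Omega_{\PP^2}(1)|_C\to A^{-2}$, that
is, an inclusion $A^2\subset T_{\PP^2}(-1)|_C$. The latter bundle is globally
generated of degree $d$ and has no trivial quotient. Hence $2a\leq d-1$. By Fact
\ref{fact:plane}(1),
\[ h^0(A^2(j))+h^0(A^{-2}(j))\leq 2P(j)+(j+2)-\min(d-2a,j+2)-\min(2a,j+1). \]
The two minima add up to at least $j+2$, and $h^0(\sO_C(j))=P(j)$.
\end{proof}

Let $R_j$ be the image of $H^0(\ad E(j))$ in $H^0(\ad E(j)|_C)$. Its dimension
$\rho_j=h^0(\ad E(j))-h^0(\ad E(j-1))$ does not depend on the plane section $C$.

\begin{defn}
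We put $\delta(E)=3p-h^0(\ad E(k))$ and $\gamma(E)=3g-3-\rho_{k+1}$.
\end{defn}

By Riemann--Roch, the tangent space of $N(c)$ at $E$ has dimension
\begin{equation}\label{eq:tangent}
h^1(\ad E)=4c-3-\delta(E).
\end{equation}
For any smooth plane section $C$, the restriction map on $H^1(\ad E)$ is dual to
the coboundary $H^0(\ad E(k+1)|_C)\to H^1(\ad E(k))$, whose kernel is $R_{k+1}$.
Since $\omega_C=\sO_C(k+1)$, Riemann--Roch on $C$ gives
\begin{equation}\label{eq:rank}
\operatorname{rk}\bigl(H^1(\ad E)\to H^1(\ad E|_C)\bigr)=\gamma(E)+h^0(\ad E|_C).
\end{equation}
The next lemma says that this rank is small when the obstruction space is close
to its largest possible size.

\begin{lem}\label{lem:gamma}
The numbers $\delta=\delta(E)$ and $\gamma=\gamma(E)$ satisfy
\[ \delta\geq3,\qquad \gamma\leq2\delta-6,\qquad \gamma\leq\delta+1,\qquad
2\gamma\leq\delta+36. \]
\end{lem}
\begin{proof}
Take $C$ general and put $\delta_j=3P(j)-\rho_j$ for $0\leq j\leq k$. Then
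$\delta=\sum_j\delta_j$. We have $\delta_j\geq0$ by Lemma \ref{lem:noether}, and
$\delta_0=3$ because $E$ is simple.

Let $1\leq i\leq4$ and $j=k+1-i$. Choose forms $f_1,f_2$ of degree $i$ without
common zero on $C$. The kernel of $(f_1,f_2):R_j\oplus R_j\to R_{j+i}$ embeds in
$H^0(\ad E(j-i)|_C)$, so $\rho_{k+1}\geq2\rho_j-3P(j-i)$. As
$P(j+i)-2P(j)+P(j-i)=i^2$, this reads
\[ 2\delta_{k+1-i}\geq\gamma+3-3i^2. \]
Summing over $i\leq1$, over $i\leq2$ and over $i\leq4$, we find that
$2(\delta-3)$ is at least $\gamma$, $2\gamma-9$ and $4\gamma-78$ respectively.
\end{proof}

\section{Dimension of complete families}\label{sctn:complete}

Let $Z\subset N(c)$ be a complete family. Let $\gamma(Z)$ and $\delta(Z)$ be the
maxima of $\gamma(E)$ and $\delta(E)$ over $E\in Z$. They satisfy the
inequalities of Lemma \ref{lem:gamma}. By semicontinuity, $\delta(Z)$ is
attained at a general point.

\begin{prop}\label{prop:complete}
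There are $E\in Z$ and a smooth plane section $C$ for which one of the following
holds.\\
(i) $E|_C$ is semistable and $\dim Z\leq\gamma(Z)+3$.\\
(ii) $E|_C$ is unstable and $\dim Z\leq\gamma(Z)+h^0(\ad E|_C)+1$.\\
(iii) $E|_C\simeq\sO_C(u)\oplus\sO_C(-u)$ with $u\geq1$, and for some smooth
plane section $C'\neq C$,
\[ \dim Z\leq2\gamma(Z)+h^0(\ad E|_C)+h^0(\ad E|_{C'})+1. \]
\end{prop}

For the proof, let $S$ be a normal projective variety with a finite map to $Z$,
not necessarily surjective, induced by a family $\sE$ on $X\times S$. We write
$E_z$ for its member at $z\in S$, and $\sE^x$ for its restriction to
$\{x\}\times S$. Let $C$ be any smooth plane section.

\begin{clm}\label{clm:constant}
There are a vector bundle $V$ on $C$ and an irreducible closed subset of $S$, of
codimension at most $\gamma(Z)+h^0(\ad V)$, on which $E_z|_C\simeq V$.
\end{clm}
\begin{proof}
Choose $V=E_{z_0}|_C$ with $h^0(\ad V)$ maximal. The set of $z$ with
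$E_z|_C\simeq V$ is closed, since a proper specialization of $V$ has a larger
automorphism group.

Let $(\Omega,0)$ be the Kuranishi space of $V$ with fixed determinant. It is
smooth of dimension $h^1(\ad V)$, and $\sE$ gives a map of analytic germs
$r:(S,z_0)\to(\Omega,0)$. Let $z$ be a smooth point near $z_0$ and put
$V'=E_z|_C$. By openness of versality, $T_{r(z)}\Omega\to H^1(\ad V')$ is
surjective, so its kernel has dimension $h^0(\ad V)-h^0(\ad V')$. Its composite
with $dr$ factors through $H^1(\ad E_z)$, and so has rank at most
$\gamma(Z)+h^0(\ad V')$ by \eqref{eq:rank}. Thus $dr$ has rank at most
$\gamma(Z)+h^0(\ad V)$. By semicontinuity of fiber dimension, this number bounds
the codimension of $r^{-1}(0)$.
\end{proof}

Let $G$ be a vector bundle of rank two on $S$, where $\dim S>0$. Call a line
subbundle $L\subset G$ {\it positive} if $L^2\otimes\det G^{-1}$ is ample. There
is at most one. Indeed, two of them would give a nonzero section of
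$\det G\otimes L_1^{-1}\otimes L_2^{-1}$, whose dual is ample.

\begin{clm}\label{clm:section}
Suppose that $\dim S\geq2$ and that $E_z|_C\simeq V$ for all $z\in S$. Then
$V\simeq\sO_C(u)\oplus\sO_C(-u)$ with $u\geq1$. Moreover, there are an open set
$U\supset C$ of $X$, a point $x_0\in X\setminus U$, and maps
$s_z:\sO(-u)\to E_z$ for $z\in S$, with the following properties.\\
(a) For $x\in U$, the bundle $\sE^x$ has a positive subbundle, whose fiber at
$z$ is the image of $s_z(x)$. In particular $s_z$ has no zero on $U$.\\
(b) Every $s_z$ vanishes at $x_0$.
\end{clm}
\begin{proof}
By Fact \ref{fact:ample}, $V$ is unstable. With the notation \eqref{eq:HN}, the
relative Harder--Narasimhan filtration has the form
\[ 0\longrightarrow A\boxtimes N_1\longrightarrow\sE|_{C\times S}
\longrightarrow A^{-1}\boxtimes N_2\longrightarrow0 \]
with line bundles $N_1,N_2$ on $S$. Put $\Lambda=N_2\otimes N_1^{-1}$. The
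sequence gives $\mu\equiv a\Lambda$, so $\Lambda$ is ample. By Mumford's
vanishing theorem \cite{Mu}, the dual of an ample line bundle on $S$ has
$H^0=H^1=0$. Hence $\sE^x\simeq N_1\oplus N_2$ for $x\in C$, and $N_2$ is a
positive subbundle of it.

In the relative Quot scheme of $\sE$ over $X$, the quotients by positive
subbundles form an open subscheme. It is \'etale over $X$, since its relative
tangent and obstruction spaces vanish by Mumford's theorem
(\cite[Prop.~2.2.7]{HL}). It injects into $X$ by uniqueness. So it is an open
set $U\supset C$, and we obtain a line subbundle $\sL\subset\sE|_{U\times S}$.
Over $C\times S$ it maps isomorphically onto $A^{-1}\boxtimes N_2$. As $C$ is
ample, $X\setminus U$ is finite.

Let $\tilde S\to S$ be a resolution. The pull-back of $\sL\to\sE$ extends to a
map from a line bundle on $X\times\tilde S$. On the fibers over $\tilde S$ this
gives maps $s_z:\sO(-u)\to E_z$ satisfying (a), and shows that
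$V\simeq\sO_C(u)\oplus\sO_C(-u)$ with $ud=a$. Each $s_z$ has a zero; otherwise
$E_z$ would be an extension of line bundles, which splits because
$H^1(\sO_X(j))=0$ for all $j$. Thus the zero locus in $X\times\tilde S$ is not
empty. It has codimension at most two and lies in $(X\setminus U)\times\tilde S$,
so it contains some $\{x_0\}\times\tilde S$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:complete}]
Some normal finite cover $S$ of $Z$ carries a family $\sE$. Apply Claim
\ref{clm:constant} to $S$ and any $C$, and let $S_1$ be the normalization of the
subset obtained. If $V$ is semistable, then $S_1$ is a point and (i) holds. If
$V$ is unstable and $\dim S_1\leq1$, then (ii) holds.

Otherwise Claim \ref{clm:section} applies to $S_1$ and gives $U$, $x_0$ and
$s_z$. Choose a smooth plane section $C'$ through $x_0$. Apply Claim
\ref{clm:constant} to $S_1$ and $C'$, and let $S_2$ be the normalization of the
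subset obtained. Suppose that $\dim S_2\geq2$. Then Claim \ref{clm:section}
gives $U'\supset C'$ and maps $s'_z$ for $z\in S_2$. A positive subbundle on
$S_1$ stays positive on $S_2$, so by uniqueness $s_z$ and $s'_z$ have the same
image on $U\cap U'$. Both have finitely many zeros, so they are proportional.
But $s_z(x_0)=0$ and $x_0\in U'$, a contradiction. Hence $\dim S_2\leq1$, and
(iii) holds for any member $E$ of $S_2$.
\end{proof}

\begin{cor}\label{cor:complete}
We have $\dim Z\leq2c+\delta(Z)-4$ and $\dim Z\leq2c+6g$.
\end{cor}
\begin{proof}
Write $\gamma=\gamma(Z)$ and $\delta=\delta(Z)$. We use Lemmas
\ref{lem:instability} and \ref{lem:gamma}.

In case (i), $\dim Z\leq\gamma+3\leq2\delta-3$. Averaging this with
$\dim Z\leq4c-3-\delta$, which follows from \eqref{eq:tangent}, we get
$\dim Z\leq2c+\delta/2-3\leq2c+\delta-4$.

In case (ii), $\dim Z\leq\gamma+2c-d/2+1\leq2c+\delta-10$.

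In case (iii) we have $a=ud$, and
$h^0(\ad E|_C)=1+h^0(\sO_C(2u))\leq7+2a-2d$ because $h^0(\sO_C(2))=6$. Also
$h^0(\ad E|_{C'})\leq2(c-a)$, whether $E|_{C'}$ is semistable or not. Hence
\[ \dim Z\leq2\gamma+2c+8-2d\leq2c+\delta+44-2d\leq2c+\delta-4, \]
since $d\geq24$. The second bound follows from the same estimates and
$\gamma\leq3g-3$.
\end{proof}

\section{Dimension of the obstructed locus}\label{sctn:obstructed}

\subsection{Bundles with a section}
Let $F$ be a bundle with $c_2=c$, let $t\geq0$, and let $s\in H^0(F(t))$ have a
finite zero scheme $W$. Then $W$ has length $n=c+t^2d$, and there is an exact
sequence
\begin{equation}\label{eq:serre}
0\longrightarrow\sO(-t)\longrightarrow F\longrightarrow I_W(t)\longrightarrow0.
\end{equation}
Put $h_t=h^0(\sO_X(k+2t))$. Thus $h_0=p$, and $h_t=\chi+t(k+2t)d$ for $t\geq1$,
so that
\begin{equation}\label{eq:ht}
3n-h_t=3c-\chi-td(k-t)\qquad(t\geq1).
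\end{equation}

\begin{lem}\label{lem:serre}
Suppose that $n>0$, and put $\alpha=h^0(I_W(k+2t))$.\\
(1) The pairs $(F,[s])$ with $\alpha>0$ depend on at most $2n-1$ parameters.\\
(2) The pairs with $\alpha=0$ depend on at most $3n-h_t-1$ parameters, and exist
only if $n>h_t$.\\
(3) If $t\geq1$ and $F$ is $\mu$-stable, then $(F,[s])$ lies in an irreducible
family of such pairs of dimension at least $3n-h_t-1$.
\end{lem}
\begin{proof}
A pair is equivalent to $W$ together with the class of \eqref{eq:serre} up to
scalars. This class is a nonzero element of $H^1(I_W(k+2t))^{\vee}$, a space of
dimension $n-h_t+\alpha$. This proves (2).

By Fact \ref{fact:quot}, the subschemes of length $n$ supported on a fixed curve
depend on at most $n$ parameters. Counting pairs consisting of $W$ and a curve
in $|\sO(k+2t)|$ containing it, we see that the $W$ with a given $\alpha>0$
depend on at most $n+h_t-\alpha$ parameters. This proves (1).

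Finally, $H^1(I_W(k+2t))^{\vee}$ is the kernel of
$H^0(\sO_W(k+2t))^{\vee}\to H^0(\sO_X(k+2t))^{\vee}$. So the pairs in (3) form
an open subset of a locus defined by $h_t$ equations in a $\PP^{n-1}$-bundle
over the Hilbert scheme of $n$ points.
\end{proof}

\subsection{Pairs $(F,\psi)$}
For $0\leq e\leq k$, let $\sP(c,e)$ be the stack of pairs $(F,[\psi])$, where
$F\in\sM(c)$ is a bundle and $\psi\in H^0(\ad F(k-e))$ has finitely many zeros.
Put $\pi_e=\dim|\sO_X(e)|=\binom{e+3}{3}-1$. For $e+e'\leq k$ we have
\begin{equation}\label{eq:pi}
\pi_{e+e'}\geq\pi_e+\pi_{e'},\quad\text{with strict inequality if } e,e'>0.
\end{equation}
Every nonzero $\varphi\in H^0(\ad F(k))$ is of the form $f\psi$, uniquely up to
scalars, with $f\in H^0(\sO_X(e))$ and $(F,[\psi])\in\sP(c,e)$ for some $e$. For
an irreducible locally closed substack $\sV\subset\sP(c,e)$ we put
\[ w(\sV)=\dim\sV+\pi_e. \]
This is the dimension of the corresponding family of pairs $(F,[\varphi])$. We
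shall compare it with
\[ B(c,e)=\begin{cases}\max(2c+3p-4,\ 3c-5)&\text{if }e=0,\\
\max(2c+3p-5,\ 3c-5)&\text{if }e>0.\end{cases} \]

\begin{defn}
A bundle $F\in\sM(c)$ is {\it exceptional} if it has a section whose zero scheme
$W$ satisfies $H^0(I_W(k))=0$.
\end{defn}

\begin{lem}\label{lem:base}
Let $(F,[\psi])$ be a general member of $\sV\subset\sP(c,e)$.\\
(1) Exceptional bundles exist only if $c>p$, and depend on at most $3c-p-1$
parameters. If $F$ is exceptional, then $w(\sV)\leq3c-2$.\\
(2) If $F$ is neither exceptional nor $\mu$-stable, then $w(\sV)\leq B(c,e)$.\\
(3) If $F$ is not exceptional and $\det\psi=0$, then
$w(\sV)\leq\max(2c+3p-6,\ 3c-5)$.
\end{lem}
\begin{proof}
A bundle in $\sM(c)$ which is not $\mu$-stable sits in a sequence
\eqref{eq:serre} with $t=0$. Then $\ad F\simeq S^2F$ has a filtration with
quotients $\sO$, $I_W$, $I_W^2$, and so
\[ h^0(\ad F(k))\leq p+2\alpha. \]
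Together with Lemma \ref{lem:serre}(2), this gives (1).

(2) If $W$ is empty, then $c=0$ and $F=\sO^{\oplus2}$, whose automorphism group
is $SL_2$. So $w(\sV)\leq(3p-1)-3$. The inequality is strict if $e>0$, because a
general $\varphi$ has no curve of zeros. If $W$ is not empty, it has length at
least two, since $H^1(I_x(k))=0$ for a point $x$. Hence $0<\alpha\leq p-2$, and
Lemma \ref{lem:serre}(1) gives
\begin{equation}\label{eq:ss}
w(\sV)\leq(2c-1)+(3p-5)=2c+3p-6.
\end{equation}

(3) Since $\psi^2=0$, the kernel of $\psi$ gives a sequence \eqref{eq:serre}
with $t\geq0$, and $\psi$ is induced by a map $I_W(t)\to\sO(k-e-t)$. As $\psi$
has finitely many zeros, $k-e=2t$ and $[\psi]$ is determined by $[s]$. If $t=0$,
then either \eqref{eq:ss} applies, or $F=\sO^{\oplus2}$ and
$w(\sV)\leq1-3+\pi_k=p-3$.

Let $1\leq t\leq k/2$. If $\alpha=0$, then Lemma \ref{lem:serre}(2) and
\eqref{eq:ht} give
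\[ w(\sV)\leq3c-\chi-td(k-t)-1+\pi_e\leq3c-5. \]
If $\alpha>0$, then $w(\sV)\leq2c-2+2t^2d+\binom{k-2t+3}{3}$. The function
$2t^2d+\binom{k-2t+3}{3}$ is convex on $[0,k/2]$. Its values at the endpoints
are $p$ and $dk^2/2+1$, and both are at most $3p-4$.
\end{proof}

\subsection{Passing to the boundary}
Let $F$ be a bundle and $0\neq\psi\in H^0(\ad F(l))$. A quotient of $F$ of finite
length is {\it invariant} if its kernel $E$ satisfies $\psi(E)\subset E(l)$.

\begin{lem}\label{lem:invariant}
The invariant quotients of length $m\geq1$ depend on at most $2m$ parameters. If
$\psi$ has finitely many zeros, those supported on a given curve depend on at
most $2m-1$ parameters.
\end{lem}
\begin{proof}
Consider a point $x$ of the support, of multiplicity $m_x$. If $\psi(x)\neq0$,
then $\psi(x)$ is not a scalar and does not preserve a general line in the fiber
of $F$. Hence some cyclic quotient of length $m_x$ at $x$ is not invariant. By
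Fact \ref{fact:quot}, the invariant ones depend on at most $2m_x-2$ parameters.
Such a point $x$ moves in at most two dimensions, and in at most one in the
second situation. If $\psi(x)=0$, there are at most $2m_x-1$ parameters at $x$.
Such a point moves in at most one dimension, and does not move in the second
situation. Now sum over the support.
\end{proof}

\begin{lem}\label{lem:branch}
Let $\sE$ be a flat family of torsion-free rank-two sheaves over a smooth pointed
curve $(T,0)$, locally free over $T\setminus\{0\}$, and let $\psi:\sE\to\sE(l)$
be traceless. Then $\sE_0$ is locally free at every point where
$\det\psi_0\neq0$.
\end{lem}
\begin{proof}
The sheaf $\sE$ is locally free outside finitely many points of the threefold
$X\times T$ and has depth at least two at those points, so it is reflexive. If
$\det\psi_0(x)\neq0$, then $\psi^2=-\det\psi$ is the square of a unit in an
analytic neighborhood of $(x,0)$. There $\sE$ is the direct sum of the two
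eigensheaves of $\psi$. They are reflexive of rank one, hence invertible.
\end{proof}

\begin{prop}\label{prop:pairs}
If the general member of $\sV\subset\sP(c,e)$ is not exceptional, then
$w(\sV)\leq B(c,e)$.
\end{prop}
\begin{proof}
We use induction on $c$. By Lemma \ref{lem:base}(2) we may assume that the
members of $\sV$ are $\mu$-stable. Then $c>0$ by \eqref{eq:tangent}. Let $\sH$
be the stack of pairs $(E,[\psi])$ with $E\in\sM^G(c)$ and $\psi:E\to E(k-e)$
nonzero and traceless. It is projective over $\sM^G(c)$. Let $\bar\sV$ be the
closure of $\sV$ in $\sH$.

Suppose first that all sheaves in $\bar\sV$ are locally free. By Remark
\ref{rem:complete}, $\bar\sV$ maps onto a complete family $Z$. Let $E\in Z$ be
general. Multiplication $([f],[\psi])\mapsto[f\psi]$ is a finite map on a product
of projective spaces, so $\pi_e+h^0(\ad E(k-e))\leq h^0(\ad E(k))=3p-\delta(Z)$.
By Corollary \ref{cor:complete},
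\[ w(\sV)\leq\dim Z+3p-\delta(Z)-1\leq2c+3p-5. \]

Otherwise, by Fact \ref{fact:boundary}, $\bar\sV$ contains an irreducible divisor
$\sD$ of pairs $(E,[\psi])$ with $E$ not locally free. For a general one, put
$F=E^{\vee\vee}$ and let $m\geq1$ be the length of $F/E$. On $F$ write
$\psi=f\psi'$, where $f$ has degree $e'\geq0$ and $\psi'$ has finitely many
zeros. After shrinking $\sD$, the pairs $(F,[\psi'])$ form an irreducible
substack $\sV'\subset\sP(c-m,e+e')$.

The pair $(E,[\psi])$ is determined by $(F,[\psi'])$, by $[f]$, and by the
invariant quotient $F/E$. By Lemmas \ref{lem:invariant} and \ref{lem:branch},
this quotient depends on at most $q$ parameters, where
\[ q=2m-1\ \text{ if $e'=0$ and $\det\psi\neq0$},\qquad q=2m\ \text{ otherwise}. \]
Therefore $\dim\sV-1\leq\dim\sV'+\pi_{e'}+q$, that is,
\begin{equation}\label{eq:step}
w(\sV)\leq w(\sV')+q+1-(\pi_{e+e'}-\pi_e-\pi_{e'}).
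\end{equation}

Suppose that $F$ is exceptional, with section $\sO\subset F$. The subsheaf
$E\cap\sO$ has colength at most $m$ in $\sO$, and this colength is at least $c/2$
because $E$ is Gieseker semistable. So $m\geq c-m>p$, and Lemma \ref{lem:base}(1)
gives
\[ w(\sV)\leq3(c-m)-2+2m+1\leq3c-5. \]

Suppose that $F$ is not exceptional. Then $w(\sV')\leq B(c-m,e+e')$ by induction.
If $w(\sV')\leq3(c-m)-5$, then $w(\sV)\leq3c-5$, because $q+1\leq3m$. If not,
define $b'$ and $b$ by
\[ w(\sV')=2(c-m)+3p-b',\qquad w(\sV)=2c+3p-b. \]
We know that $b'\geq4$, and that $b'\geq5$ if $e+e'>0$. We must show that
$b\geq4$, and that $b\geq5$ if $e>0$. This follows from \eqref{eq:pi} and
\eqref{eq:step} in each of four cases.
\begin{itemize}
\item If $e'=0$ and $\det\psi\neq0$, then $b\geq b'$.
\item If $e'=0$ and $\det\psi=0$, then $b'\geq6$ by Lemma \ref{lem:base}(3), and
$b\geq b'-1\geq5$.
\item If $e'>0$ and $e=0$, then $b\geq b'-1\geq4$.
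\item If $e'>0$ and $e>0$, then $b\geq b'\geq5$. \qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstructed}]
An obstructed sheaf $E\in\sM(c)$ has a nonzero traceless map $\varphi:E\to E(k)$.
This extends to $F=E^{\vee\vee}$, and $F/E$ is an invariant quotient of some
length $m\geq0$. By Lemma \ref{lem:base}(1) and Fact \ref{fact:quot}, the sheaves
$E$ with $F$ exceptional form a locus of dimension at most
$3(c-m)-p-1+3m\leq3c-5$. By Proposition \ref{prop:pairs} and Lemma
\ref{lem:invariant}, the others form a locus of dimension at most
$B(c-m,0)+2m\leq B(c,0)$.
\end{proof}

\section{Connectedness of $\sM(c)$}\label{sctn:connected}

Fix a connected component $\sK$ of $\sM(c)$. Say that a $\mu$-semistable bundle
$F$ with $c_2(F)\leq c$ {\it belongs to $\sK$} if its subsheaves of colength
$c-c_2(F)$ lie in $\sK$. By Fact \ref{fact:quot}, it is enough that one of them
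does.

\begin{rem}\label{rem:belong}
Let $E_1$ and $E_2$ lie in one connected component of $\sM(c_0)$, where
$c_0\leq c$. If $E_1^{\vee\vee}$ belongs to $\sK$, then so does $E_2^{\vee\vee}$.
Indeed, locally on the base of any family one can choose quotients of length one
at $c-c_0$ fixed points where the family is locally free, and take the kernels.
\end{rem}

\begin{lem}\label{lem:move}
Let $F$ be a $\mu$-stable bundle belonging to $\sK$, and let $s\in H^0(F(t))$ have
finitely many zeros. Let $C$ be a smooth plane section, and let $m$ be the degree
of the zero divisor of $s|_C$. Put
\[ c'=c_2(F)+(2t-1)d-m, \]
and assume that $\max(c_2(F),c')\leq c-g$. Then some bundle $F'$ with
$c_2(F')\leq c'$ and $H^0(F'(t-1))\neq0$ belongs to $\sK$.
\end{lem}
\begin{proof}
Let $A\subset F|_C$ be the line subbundle spanned by $s$. It has degree $m-td$.
Let $G$ be the kernel of $F\to(F|_C)/A=A^{-1}$, which is locally free. For an
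invertible subsheaf $L\subset G|_C$, let $G_L$ be the inverse image of $L$ in $G$,
twisted by $\sO(1)$. It has trivial determinant. It is $\mu$-semistable, since it
lies in $F(1)$ and $F$ is $\mu$-stable. The number $c_2(G_L)+\deg L$ does not
depend on $L$.

The image of $F(-1)\subset G$ in $G|_C$ is $L_1=A^{-1}(-1)$, of degree $td-m-d$,
and $G_{L_1}=F$. The section $s$ lies in $H^0(G(t))$ and spans a subsheaf
$L_2\simeq\sO_C(-t)$ of $G|_C$. So $c_2(G_{L_2})=c'$ and
$s\in H^0(G_{L_2}(t-1))$.

Take a line bundle $L$ on $C$ of degree $\min(\deg L_1,\deg L_2)-g$. It has
nonzero maps to both $L_1$ and $L_2$. The nonzero maps $L\to G|_C$ up to scalars
parametrize a connected flat family of sheaves $G_L$, with
$c_2=\max(c_2(F),c')+g\leq c$. Among their double duals are $F$ and
$F'=G_{L_2}^{\vee\vee}$. We conclude by Remark \ref{rem:belong}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:connected}]
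It suffices to show that $\sO^{\oplus2}$ belongs to $\sK$. Suppose not. An
extension of $I_W$ by $\sO$ specializes to $\sO\oplus I_W$, so by Remark
\ref{rem:belong} every bundle belonging to $\sK$ is $\mu$-stable.

Take a bundle belonging to $\sK$ with the least possible second Chern class
$c_{\min}$. By Remarks \ref{rem:belong} and \ref{rem:complete}, a component of
$N(c_{\min})$ through it is a complete family. So
$4c_{\min}-3\chi\leq2c_{\min}+6g$ by Corollary \ref{cor:complete}, and
\[ c_{\min}+g\leq3\chi/2+4g\leq5p/2\leq c. \]
Thus some bundles with $c_2\leq c-g$ belong to $\sK$. Let $t\geq1$ be the least
integer such that $H^0(F(t))\neq0$ for one of them. For this $t$, choose $F$ with
$c_0=c_2(F)$ minimal.

Let $E\in N(c_0)$ belong to $\sK$ and let $0\neq s\in H^0(E(t))$. Since
$H^0(E(t-1))=0$, the section $s$ has finitely many zeros. Restricting to a smooth
plane section $C$ which avoids them, we get
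$h^0(E(t))\leq1+h^0(\sO_C(2t))\leq1+2td$. Hence, by Lemma \ref{lem:serre}(3) and
\eqref{eq:ht}, $F$ lies in an irreducible closed set $Z\subset N(c_0)$ on which
$H^0(E(t))\neq0$, with
\begin{equation}\label{eq:lower}
\dim Z\geq3c_0-\chi-td(k-t)-1-2td.
\end{equation}
The condition $H^0(E(t))\neq0$ persists on the closure of $Z$ in $\sM^G(c_0)$.
By the minimality of $c_0$, this closure consists of bundles. So $Z$ is a
complete family.

Suppose that some $E\in Z$ is unstable on a smooth plane section $C$, with $a>td$
in \eqref{eq:HN}. Then $s|_C$ is a section of $A(t)$, and vanishes on a divisor
of degree $m=a+td>2td$. Lemma \ref{lem:move} applies with $c'<c_0$, contradicting
the minimality of $t$. Therefore $h^0(\ad E|_C)\leq2td$ for all $E\in Z$ and all
smooth $C$, by Lemma \ref{lem:instability}(1). As $\gamma(Z)\leq3g-3$,
Proposition \ref{prop:complete} gives $\dim Z\leq6g-5+4td$. Comparing with
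\eqref{eq:lower}, we get $3c_0\leq\chi+td(k+6-t)+6g$. Hence
\[ c_0+2td+g\leq\frac{\chi}{3}+\frac{td(d+8-t)}{3}+3g
\leq\frac{\chi}{3}+\frac{d(d+8)^2}{12}+3g. \]
Since $d(d+8)^2/12\leq4d^3/27\leq32p/27$ and $g\leq p/7$, the right side is at
most $2p\leq c$. So Lemma \ref{lem:move} applies to $F$ with $m=0$, which again
contradicts the minimality of $t$.
\end{proof}

\section{Proof of the main theorem}\label{sctn:main}

We first exhibit the component which makes the bounds sharp.

\begin{prop}\label{prop:example}
If $d\leq c\leq3p$, then $M(c)$ is reducible and has a component of dimension
$3c-3$.
\end{prop}
\begin{proof}
Choose general points $x_1,\dots,x_c\in X$ and general lines
$l_i\subset\mathbb{C}^2$. Let $E\subset\sO^{\oplus2}$ be the sheaf of sections
whose value at $x_i$ lies in $l_i$. A rank-one subsheaf of $E$ of degree zero is
an ideal of colength at least $c-1>c/2$, so $E$ is stable. These sheaves form an
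irreducible family of dimension $3c-3$.

The traceless maps $E\to E(k)$ are the elements of
$\mathfrak{sl}_2\otimes H^0(K_X)$ preserving $l_i$ at $x_i$ for each $i$. A
general pair $(x_i,l_i)$ imposes one nontrivial linear condition on any nonzero
subspace, so these maps form a space of dimension $3p-c$. The tangent space at $E$
thus has dimension $D(c)+3p-c=3c-3$. Hence the closure of the family is a
component. It contains no $\mu$-stable sheaf, since $\mu$-stability is open.

On the other hand, a null-correlation bundle $G$ on $\PP^3$ has
$H^0(G)=H^1(G(-d))=0$. So $G|_X$ is $\mu$-stable with $c_2=d$, and its subsheaves
of colength $c-d$ are $\mu$-stable points of $M(c)$.
\end{proof}

\begin{lem}\label{lem:strict}
For $c\geq6$, the strictly semistable sheaves form a locus of dimension at most
$3c-4$ in $\sM^G(c)$.
\end{lem}
\begin{proof}
Such a sheaf is an extension of $I_{W_2}$ by $I_{W_1}$, where both subschemes have
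length $c/2$. Put
$\beta=\ext^2(I_{W_2},I_{W_1})=h^0((I_{W_2}:I_{W_1})(k))\leq p$. For fixed $W_1$
and $W_2$, the stack of these extensions has dimension
\[ \ext^1(I_{W_2},I_{W_1})-\hom(I_{W_2},I_{W_1})-1=c-p-2+\beta. \]
If $\beta\leq p-2$, the total is at most $2c+(c-4)$. If $\beta\geq p-1$, then
$W_2$ has length at most one outside the support of $W_1$. So $(W_1,W_2)$ depends
on at most $3c/2+1$ parameters, and the total is at most $5c/2-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Statement (3) and the reducibility in (2) follow from Proposition
\ref{prop:example}, because $3c-3=D(c)+3p-c$.

Let $c\geq3p$. By Theorem \ref{thm:obstructed} and Lemma \ref{lem:strict}, the
obstructed sheaves and the strictly semistable sheaves form loci of dimension at
most $3c-4<D(c)$. By Fact \ref{fact:def} they are nowhere dense. So $M(c)$ is
good, and $\sM(c)$ is a local complete intersection of pure dimension $D(c)$.
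This completes (2).

Let $c>3p$. Now the obstructed locus has dimension at most $3c-5\leq D(c)-3$. So
$\sM(c)$ is smooth in codimension two, and is normal by Serre's criterion. It is
connected by Theorem \ref{thm:connected}, and therefore irreducible. The open
substack $\sM^G(c)$ and its good moduli space $M(c)$ are then normal and
irreducible as well.

It remains to see that $N(c)$ is not empty. Take a set $W$ of $c+d$ general
points. Since $c+d>h_1=\chi+(k+2)d$, no curve in $|\sO(k+2)|$ contains all but one
of them. By the Serre construction \cite[Thm.~5.1.1]{HL}, there is a bundle $F$ as
in \eqref{eq:serre} with $t=1$. It has $c_2=c$ and $H^0(F)=0$, so it is
$\mu$-stable.
\end{proof}

\end{document}
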